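\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GaG}{\Gamma\backslash G}
\newcommand{\scrB}{\mathcal{B}}
\newcommand{\scrH}{\mathcal{H}}
\newcommand{\scrS}{\mathcal{S}}
\newcommand{\scrY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Equidistribution of Horospheres at the Rate of Mixing]{A Short Proof that Expanding Horospheres in $\Gamma\backslash G$ Equidistribute at the Rate of Mixing}
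\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edwards proved that smooth pieces of expanding horospheres in a finite-volume quotient of a semisimple Lie group equidistribute as fast as matrix coefficients decay. We give a short proof of this theorem by writing each horospherical average exactly as a finite sum of matrix coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Gamma$ be a lattice in a connected semisimple Lie group $G$ with finite center and Lie algebra $\fg$. Consider a one-parameter subgroup $g_{\RR}=\{g_t=\exp(tY)\}_{t\in\RR}$ whose adjoint action is diagonalizable over $\RR$, and its expanding horospherical subgroup
\[
U^+=\{h\in G\,:\,g_{-t}hg_t\to e\text{ as }t\to+\infty\}.
\]
For $x\in\GaG$, a weight $\chi\in C_c^\infty(U^+)$ and a smooth function $f$ of mean zero on $\GaG$, one wants to know how fast
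\begin{equation}\label{AVG}
\int_{U^+}\chi(u)f(xug_t)\,du
\end{equation}
tends to zero as $t\to-\infty$.

The classical approach is Margulis' thickening argument \cite{Margulis}; cf.\ Eskin and McMullen \cite{EM}, and Kleinbock and Margulis \cite[Proposition 2.4.8]{KM} for the effective version. One smears \eqref{AVG} over a distance $\epsilon$ in the directions that the translation does not expand. The result is a matrix coefficient, up to an error of order $\epsilon$. The Sobolev norm of the smeared weight is a negative power of $\epsilon$, so after optimizing $\epsilon$ only a fraction of the exponent of mixing survives.

Precise exponents have instead come from spectral theory. In rank one, see for example Sarnak \cite{Sarnak}, Burger \cite{Burger}, Flaminio and Forni \cite{FF}, Str\"ombergsson \cite{Strom}, S\"odergren \cite{Sod} and Edwards \cite{EdwardsSL2}. For general $G$, Edwards \cite{Edwards} showed that \eqref{AVG} decays with the full exponent of mixing. His proof extends Burger's method. The Harish-Chandra isomorphism yields a differential equation for the averages in each irreducible representation, and this equation is solved and iterated. The resulting formulas are assembled over a direct integral, and reduction theory is used to control the cusps. Later work on related averages, such as \cite{Lutsko,DS}, also rests on differential equations and spectral decompositions. We know of no other proof of the theorem of \cite{Edwards}.

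Here we show that the thickening argument can be run with no error term. We do not approximate the Dirac mass in the non-expanded directions. We write it \emph{exactly} as a finite sum of derivatives of fixed $C^m$ functions. The derivatives fall on $f$, and they cost nothing in $t$, because they point in directions that are not expanded. Thus \eqref{AVG} is a finite sum of matrix coefficients of fixed vectors, with bounded coefficients, and the theorem follows.

The ingredients are all classical. The decomposition of the Dirac mass is the usual parametrix construction, which on Lie groups is the elementary forerunner of the Dixmier--Malliavin theorem; cf.\ \cite{DL} and the introduction to \cite{DM}. The principle that derivatives in non-expanded directions are harmless also underlies the anisotropic Banach spaces of hyperbolic dynamics \cite{GL}, which are applied to horocycle averages in \cite{AB}. Our contribution is to insert the parametrix into the argument of \cite{KM}.

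\subsection{Main Results}
We use the notation of \cite{Edwards}. The Haar measure of $G$ is scaled to give $\GaG$ volume one, $\rho$ denotes right translation on $L^2(\GaG)$, and $L^2(\GaG)_0$ is the subspace of functions of mean zero. Fix a maximal compact subgroup $K$ of $G$. For a $K$-finite vector $v$, let $d(v)$ be the dimension of the span of its $K$-orbit.

\begin{defn}\label{RATEDEF}
Let $V\subset L^2(\GaG)$ be a closed $\rho(G)$-invariant subspace. For $h\in G$, let $\Phi_V(h)\in[0,1]$ be the least number such that
\[
|\langle\rho(h)v,w\rangle|\leq\Phi_V(h)\,\|v\|\,\|w\|\,\big(d(v)d(w)\big)^{1/2}
\]
for all $K$-finite $v,w\in V$. We call $\eta>0$ a \emph{rate of decay} for the matrix coefficients of $g_\RR$ in $(\rho,V)$ if, for some $C_0\geq1$ and $r\geq0$,
\begin{equation}\label{DECAY}
\Phi_V(g_t)\leq C_0(1+|t|^r)e^{-\eta|t|}\qquad\forall t\in\RR.
\end{equation}
\end{defn}

Elements of a Lie algebra act on functions as left-invariant vector fields. We put $\|f\|^2_{\scrS^m(\GaG)}=\sum_D\|Df\|^2_{L^2(\GaG)}$, where $D$ runs over the monomials of degree at most $m$ in a fixed basis of $\fg$. The space $\scrS^m(\GaG)$ is the completion of the smooth vectors of $L^2(\GaG)$ in this norm. For $B\subset U^+$ open, a basis of the Lie algebra of $U^+$ gives in the same way the norm $\|\chi\|_{W^{m,p}(B)}=\sum_D\|D\chi\|_{L^p(B)}$, and $W_0^{m,p}(B)$ is the corresponding completion of $C_c^\infty(B)$.

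Finally, fix a compact symmetric neighbourhood $\scrB$ of $e$ in $G$. The \emph{invariant height} $\scrY_\Gamma(x)$ of a point $x\in\GaG$ (cf.\ \cite[Appendix B]{BR}, \cite[Section 4.2]{Edwards}) is the least non-negative number such that
\begin{equation}\label{HEIGHT}
\int_{\scrB}|f(xg)|^2\,dg\leq\scrY_\Gamma(x)^2\,\|f\|^2_{L^2(\GaG)}\qquad\forall f\in L^2(\GaG).
\end{equation}
It is finite because $\Gamma$ is discrete.

The result to be proved is the following.

\begin{thm}[{Edwards \cite[Theorem 1]{Edwards}}]\label{MAIN}
Suppose that $\eta$ is a rate of decay for the matrix coefficients of $g_\RR$ in a subrepresentation $(\rho,V)$ of $(\rho,L^2(\GaG)_0)$, and that $B\subset U^+$ is open and relatively compact. Then there are $C=C(G,\Gamma,g_\RR,B,\eta)>0$, $W>0$ and $m_1,m_2\in\NN$ with
\[
\left|\int_{U^+}\chi(u)f(xug_t)\,du\right|\leq C\|\chi\|_{W^{m_2,\infty}(B)}\|f\|_{\scrS^{m_1}(\GaG)}\scrY_\Gamma(x)^2(1+|t|^W)e^{\eta t}
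\]
whenever $t\leq0$, $f\in V\cap\scrS^{m_1}(\GaG)$, $\chi\in W_0^{m_2,\infty}(B)$ and $x\in\GaG$.
\end{thm}

Our Sobolev orders depend only on $G$:
\begin{equation}\label{ORDERS}
m_2=\text{the least even integer}>\tfrac12\dim K,\qquad m_1=2m_2+\dim G+2.
\end{equation}

It takes no more work to treat a whole closed Weyl chamber. Let $P=NAM$ be a Langlands decomposition of a parabolic subgroup, let $\fa$ be the Lie algebra of $A$, and let $\overline{\fa^+}$ be the set of $H\in\fa$ on which all roots of $\fa$ in the Lie algebra of $N$ are non-negative. We deduce Theorem \ref{MAIN} from the next statement.

\begin{thm}\label{UNIFORM}
Let $B\subset N$ be open and relatively compact, and let $m_1,m_2$ be given by \eqref{ORDERS}. There is $C=C(G,\Gamma,N,A,B)$ such that, for every subrepresentation $(\rho,V)$ of $(\rho,L^2(\GaG))$,
\begin{equation}\label{UNIFORMBD}
\left|\int_N\chi(n)f(xna)\,dn\right|\leq C\|\chi\|_{W^{m_2,2}(B)}\|f\|_{\scrS^{m_1}(\GaG)}\scrY_\Gamma(x)\,\Phi_V(a)
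\end{equation}
whenever $a\in\exp(-\overline{\fa^+})$, $f\in V\cap\scrS^{m_1}(\GaG)$, $\chi\in W_0^{m_2,2}(B)$ and $x\in\GaG$.
\end{thm}

\begin{remark}
The bound \eqref{UNIFORMBD} has only the first power of the height and an $L^2$ norm of $\chi$. It does not need the assumptions of Langlands that are imposed on $\Gamma$ in \cite{Edwards}. Nor is anything lost near the walls of the chamber: a bound $\Phi_V(\exp(-H))\leq C_0(1+\|H\|^r)e^{-\|H\|}$ on $\overline{\fa^+}$ passes unchanged to the horospherical averages. Under the same hypothesis, \cite[Theorem 2]{Edwards} gives the exponential factor $e^{-(1-c\epsilon)\|H\|}$, with Sobolev orders that grow like $1/\epsilon$.
\end{remark}

\begin{remark}
Our exponent $W$ depends on the constants $C_0$ and $r$ in \eqref{DECAY}, as the statement of Theorem \ref{MAIN} permits. One can take $W=r$ at the price of a factor $C_0$ in the bound. The differential equations of \cite{Edwards} give information beyond that statement which we do not recover, for instance a bound on $W$ in terms of the Weyl group alone.
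\end{remark}

\subsection{Outline of Article}
Section \ref{PRELIM} contains the standard facts that we need. In Section \ref{FORMULAS} we express a horospherical average as a finite sum of averages over $G$ (Proposition \ref{EXACT}). In Section \ref{SOB} we bound an average over $G$ by recognizing it as a matrix coefficient (Proposition \ref{SMOOTH}). The two are combined in Section \ref{PROOFS}. No result of \cite{Edwards} is used.

\section{Preliminaries}\label{PRELIM}

From now on $m=m_2$. Implied constants may depend on $G$, $\Gamma$, $N$, $A$ and the fixed choices of $K$, $\scrB$, bases and Haar measures. Any further dependence is shown by a subscript. In particular, they never depend on $V$.

\subsection{Structure Theory}\label{STRUC}
For the following facts, see \cite[Chapter VII.7, Theorem 8.32 and Proposition 8.45]{Knapp}. Let $Q=AMN^-$ be the parabolic subgroup opposite to $P$, and let $d=\dim Q$. Multiplication $N\times Q\to G$ is a diffeomorphism onto an open set. On this set
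\begin{equation}\label{HAAR}
dg=dn\,dq,
\end{equation}
where $dq$ is a suitably scaled right Haar measure on $Q$. The Lie algebra of $Q$ has a basis $Z_1,\ldots,Z_d$ with $[H,Z_i]=-\beta_i(H)Z_i$ for all $H\in\fa$, each $\beta_i$ being zero or a positive root. Hence, for $a=\exp(-H)$ with $H\in\overline{\fa^+}$,
\begin{equation}\label{NONEXP}
\Ad_{a^{-1}}Z_i=e^{-\beta_i(H)}Z_i,\qquad 0<e^{-\beta_i(H)}\leq1.
\end{equation}
Given $g_\RR$ as in the introduction, the eigenspaces of $\operatorname{ad}Y$ with non-negative eigenvalue span the Lie algebra of a parabolic subgroup $P=NAM$ with $N=U^+$ and $Y\in\overline{\fa^+}$. We need no compatibility between this decomposition and $K$.

\subsection{Representation Theory}
Let $(\pi,\scrH)$ be a unitary representation of $G$. We write $v=\sum_{\tau\in\widehat K}v_\tau$ for the decomposition of $v\in\scrH$ into $K$-isotypic components. On the $\tau$-isotypic subspace, the operators $\pi(k)$, $k\in K$, span a space of dimension at most $(\dim\tau)^2$. Therefore
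\begin{equation}\label{DIM}
d(v_\tau)^{1/2}\leq\dim\tau.
\end{equation}
Call $v$ a \emph{$C^m$ vector} if $g\mapsto\pi(g)v$ is of class $C^m$, and define $\|v\|_{\scrS^m(\scrH)}$ as in the introduction. For the right regular representation on $L^2(G)$ we write $\|\cdot\|_{\scrS^m(G)}$. The next lemma is the usual way of passing from $K$-finite to differentiable vectors; cf.\ the proofs of \cite[Theorem 3.1]{KS} and \cite[Lemma 4]{Edwards}.

\begin{lem}\label{KTYPES}
Every $C^m$ vector $v$ satisfies $\sum_\tau(\dim\tau)\|v_\tau\|\ll\|v\|_{\scrS^m(\scrH)}$.
\end{lem}

\begin{proof}
Let $\{X_i\}$ be an orthonormal basis of the Lie algebra $\fk$ of $K$ for an invariant inner product. The operator $\Delta=1-\sum_iX_i^2$ acts on vectors of type $\tau$ by a scalar $c_\tau\geq1$, so $(\Delta^{m/2}v)_\tau=c_\tau^{m/2}v_\tau$. By the Cauchy--Schwarz inequality,
\[
\sum_\tau(\dim\tau)\|v_\tau\|\leq\Big(\sum_\tau(\dim\tau)^2c_\tau^{-m}\Big)^{1/2}\|\Delta^{m/2}v\|.
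\]
By the Peter--Weyl theorem, the $c_\tau$, each repeated $(\dim\tau)^2$ times, are the eigenvalues of $\Delta$ on $L^2(K)$. By Weyl's law, the $j$-th of these is $\gg j^{2/\dim K}$. Since $m>\frac12\dim K$, the sum on the right converges.
\end{proof}

\section{Integral Formulas}\label{FORMULAS}

We first decompose the Dirac mass at the identity of $Q$.

\begin{lem}\label{DIRAC}
There are finitely many functions $\phi_j\in C_c^m(Q)$ and monomials $D_j$ in $Z_1,\ldots,Z_d$, of degree at most $m+d+2$, such that
\[
F(e)=\sum_j\int_Q\phi_j(q)\,(D_jF)(q)\,dq\qquad\forall F\in C^\infty(Q).
\]
\end{lem}

\begin{proof}
Use a chart to identify an open neighbourhood of $e$ in $Q$ with $\RR^d$, so that $e$ corresponds to $0$. Let $k$ be the integer with $m+d<2k\leq m+d+2$, and put
\[
L=1-\sum_{i=1}^d\partial_i^2,\qquad E(s)=\int_{\RR^d}\frac{e^{-2\pi i s\cdot\xi}}{(1+4\pi^2|\xi|^2)^k}\,d\xi.
\]
As $2k>m+d$, we can differentiate $m$ times under the integral sign, so $E\in C^m(\RR^d)$. Fix $\theta\in C_c^\infty(\RR^d)$ with $\theta(0)=1$. Fourier inversion and Fubini's theorem give
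\[
F(e)=\int_{\RR^d}\widehat{\theta F}(\xi)\,d\xi
=\int_{\RR^d}\frac{\widehat{L^k(\theta F)}(\xi)}{(1+4\pi^2|\xi|^2)^k}\,d\xi
=\int_{\RR^d}E(s)\,L^k(\theta F)(s)\,ds.
\]
Each $\partial_i$ is a combination of the vector fields $Z_1,\ldots,Z_d$ with smooth coefficients. By Leibniz' rule, $L^k(\theta F)=\sum_jb_jD_jF$, where the $D_j$ are the monomials of degree at most $2k$ and the $b_j\in C_c^\infty(\RR^d)$ do not depend on $F$. Write $ds=J\,dq$ with $J$ smooth, and take $\phi_j=Eb_jJ$.
\end{proof}

Fix such $\phi_j$ and $D_j$. We thicken a weight $\chi\in C_c^\infty(B)$ to the functions $\psi_j$ on $G$ defined by
\[
\psi_j(nq)=\chi(n)\phi_j(q)\quad(n\in N,\ q\in Q),\qquad\psi_j=0\quad\text{outside }NQ.
\]
Each $\psi_j$ lies in $C_c^m(G)$ and is supported in $\overline B\cdot\supp\phi_j$, a compact subset of $NQ$ that does not depend on $\chi$. On $NQ$, the left-invariant vector fields of $G$ are combinations of those of $N\times Q$ with smooth coefficients. These coefficients and their derivatives are bounded on that compact set, so \eqref{HAAR} gives
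\begin{equation}\label{PSIBD}
\|\psi_j\|_{\scrS^m(G)}\ll_B\|\chi\|_{W^{m,2}(B)}.
\end{equation}

\begin{prop}\label{EXACT}
For each $a\in\exp(-\overline{\fa^+})$ there are numbers $\kappa_j(a)\in(0,1]$ such that
\[
\int_N\chi(n)f(xna)\,dn=\sum_j\kappa_j(a)\int_G\psi_j(g)\,(D_jf)(xga)\,dg
\]
for all $\chi\in C_c^\infty(B)$, $f\in C^\infty(\GaG)$ and $x\in\GaG$.
\end{prop}

\begin{proof}
By \eqref{NONEXP}, $\Ad_{a^{-1}}D_j=\kappa_j(a)D_j$ with $\kappa_j(a)\in(0,1]$. Fix $n\in N$ and let $F(q)=f(xnqa)$. Since $\exp(sZ_i)a=a\exp(s\Ad_{a^{-1}}Z_i)$, we have $(D_jF)(q)=\kappa_j(a)(D_jf)(xnqa)$. Lemma \ref{DIRAC} thus reads
\[
f(xna)=\sum_j\kappa_j(a)\int_Q\phi_j(q)\,(D_jf)(xnqa)\,dq.
\]
Multiply by $\chi(n)$, integrate over $N$, and use \eqref{HAAR}.
\end{proof}

\section{A Sobolev Inequality}\label{SOB}

We now bound the integrals over $G$ in Proposition \ref{EXACT}. Let $V^\infty$ be the space of smooth vectors in $V$. Its elements are smooth functions, and it is stable under $\fg$.

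\begin{prop}\label{SMOOTH}
Let $\Omega\subset G$ be compact. For all $\psi\in C_c^m(G)$ supported in $\Omega$, and all $f\in V^\infty$, $h\in G$ and $x\in\GaG$,
\[
\left|\int_G\psi(g)f(xgh)\,dg\right|\ll_\Omega\|\psi\|_{\scrS^m(G)}\|f\|_{\scrS^m(\GaG)}\scrY_\Gamma(x)\,\Phi_V(h).
\]
\end{prop}

\begin{proof}
Replacing $\Omega$ by $\Omega K$, we may assume that $L^2(\Omega)\subset L^2(G)$ is invariant under right translation by $K$. Define
\[
T:V\to L^2(\Omega),\qquad(Tv)(g)=v(xg).
\]
Cover $\Omega$ by translates $\scrB h_1,\ldots,\scrB h_R$. By \eqref{HEIGHT} and the unimodularity of $G$,
\[
\|Tv\|^2\leq\sum_{i=1}^R\int_{\scrB}|(\rho(h_i)v)(xg)|^2\,dg\leq R\,\scrY_\Gamma(x)^2\|v\|^2.
\]
So the adjoint $T^*:L^2(\Omega)\to V$ has norm at most $\sqrt R\,\scrY_\Gamma(x)$. Since $T$ intertwines the two unitary actions of $K$, so does $T^*$. In particular, $T^*$ preserves $K$-types.

Put $w=\overline\psi$, which is a $C^m$ vector of $L^2(G)$. The integral to be estimated equals
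\[
\langle T\rho(h)f,w\rangle=\langle\rho(h)f,T^*w\rangle=\sum_{\tau,\sigma\in\widehat K}\langle\rho(h)f_\tau,T^*w_\sigma\rangle.
\]
By Definition \ref{RATEDEF} and \eqref{DIM}, its absolute value is at most
\[
\Phi_V(h)\,\|T^*\|\Big(\sum_\tau(\dim\tau)\|f_\tau\|\Big)\Big(\sum_\sigma(\dim\sigma)\|w_\sigma\|\Big).
\]
Now apply Lemma \ref{KTYPES} to both sums.
\end{proof}

\section{Proof of Theorems \ref{MAIN} and \ref{UNIFORM}}\label{PROOFS}

\begin{proof}[Proof of Theorem \ref{UNIFORM}]
Suppose first that $f\in V^\infty$ and $\chi\in C_c^\infty(B)$. Apply Proposition \ref{SMOOTH}, with $\Omega=\bigcup_j\overline B\cdot\supp\phi_j$, to each term in Proposition \ref{EXACT}. This gives
\[
\left|\int_N\chi(n)f(xna)\,dn\right|\ll_B\sum_j\|\psi_j\|_{\scrS^m(G)}\|D_jf\|_{\scrS^m(\GaG)}\scrY_\Gamma(x)\,\Phi_V(a).
\]
In view of \eqref{PSIBD} and $m+\deg D_j\leq m_1$, we obtain \eqref{UNIFORMBD}.

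The general case follows by density. As $m_1>\frac12\dim G$, the local Sobolev embedding theorem shows that elements of $\scrS^{m_1}(\GaG)$ are continuous, and that convergence in this space implies locally uniform convergence. Hence, for fixed $x$ and $a$, both sides of \eqref{UNIFORMBD} are continuous in $(f,\chi)\in\scrS^{m_1}(\GaG)\times W_0^{m_2,2}(B)$. The space $C_c^\infty(B)$ is dense in $W_0^{m_2,2}(B)$ by definition. If $f\in V\cap\scrS^{m_1}(\GaG)$ and $\omega_i\in C_c^\infty(G)$ is an approximate identity, the vectors $\int_G\omega_i(g)\rho(g)f\,dg$ lie in $V^\infty$. They converge to $f$ in $\scrS^{m_1}(\GaG)$, because $\rho$ is strongly continuous on that space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Choose $P=NAM$ with $N=U^+$ and $Y\in\overline{\fa^+}$, as in Section \ref{STRUC}. For $t\leq0$, Theorem \ref{UNIFORM} applies with $a=g_t$. We have $W_0^{m_2,\infty}(B)\subset W_0^{m_2,2}(B)$, with $\|\chi\|_{W^{m_2,2}(B)}\ll_B\|\chi\|_{W^{m_2,\infty}(B)}$. Taking $f=1$ in \eqref{HEIGHT} shows that $\scrY_\Gamma(x)\gg1$, and so $\scrY_\Gamma(x)\ll\scrY_\Gamma(x)^2$.

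It remains to insert \eqref{DECAY}, in such a way that $C$ does not depend on $V$. Let $W=r+1+\log_2C_0$. For $|t|\geq2$ we have $C_0(1+|t|^r)\leq2C_0|t|^r\leq|t|^W$. For $|t|\leq2$ we use $\Phi_V\leq1$. In both cases
\[
\Phi_V(g_t)\leq e^{2\eta}(1+|t|^W)e^{\eta t}\qquad(t\leq0),
\]
and the theorem follows with $C=C(G,\Gamma,g_\RR,B,\eta)$.
\end{proof}

\end{document}
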